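\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\title{\bf Validity and failure of the a priori estimate for isolated singularities of the Emden-Chandrasekhar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study the solutions of $-\Delta u=e^u$ in a punctured ball of $\R^N$, $N\geq3$. Their classification by Bidaut-V\'eron and V\'eron rests on the assumption that $|x|^2e^u$ is bounded. We show that this estimate is false in every dimension $N\geq 3$: there are solutions, with $e^u$ integrable, which reach the size $|x|^{2-N}$ on a sequence of rings shrinking to the origin. These solutions carry a negative Dirac mass. When $N=3$ we prove that the estimate holds for every solution without such a mass, that is, for every solution bounded from below. Such a solution is either regular or asymptotic to an explicit one, which is determined by a conserved vector.}

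\tableofcontents

\section{Introduction}

This article is concerned with the isolated singularities of the {\it Emden-Chandrasekhar equation}
\begin{equation}\label{E}
-\Delta u=e^u\quad\text{in }B_{r_0}\setminus\{0\}\subset\R^N,\qquad N\geq3,
\end{equation}
which describes an isothermal self-gravitating gas when $N=3$. Solutions are understood in the classical sense. The equation is invariant under the scaling $u\mapsto u(sx)+2\ln s$, and the corresponding a priori estimate is
\begin{equation}\label{AP}
\limsup_{x\to0}|x|^2e^{u(x)}<\infty .
\end{equation}
In 1991 Bidaut-V\'eron and V\'eron \cite{BVV} classified, for $N=3$, the singularities which satisfy \eqref{AP}. The same hypothesis is made by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} for $-\Delta u=m|\nabla u|^q+e^u$, $1<q<2$. They point out that it has not been removed when $m=0$, and that no a priori estimate is known for \eqref{E}. We show that {\it \eqref{AP} fails in every dimension $N\geq3$}, and that {\it in dimension $3$ it can fail only in the presence of a negative mass at the origin}.

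We write $(r,\sigma)$ for the spherical coordinates, $\nabla'$ and $\Delta'$ for the gradient and the Laplacian on $S^{N-1}$, and a bar for the average over $S^{N-1}$. We put $c_N=(N-2)|S^{N-1}|$ and $\Gamma(x)=c_N^{-1}|x|^{2-N}$. Every solution of \eqref{E} has a mass at the origin,
\begin{equation}\label{mass}
\gamma=\lim_{r\to0}r^{N-2}\bar u(r)\in[-\infty,0].
\end{equation}
It is finite if and only if $e^u$ is integrable near $0$, and then
\begin{equation}\label{dirac}
-\Delta u=e^u+c_N\gamma\delta_0\quad\text{in }\mathcal D'(B_{r_0})
\end{equation}
(see Lemma \ref{L:mass}). Moreover the following three properties are equivalent: $\gamma=0$; $u$ is bounded from below near $0$; $u$ is a distribution solution in the whole ball. Our first result is the a priori estimate for this class.

\begin{theorem}\label{T1}
Let $N=3$. Every solution of \eqref{E} which is bounded from below near $0$ satisfies \eqref{AP}.
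\end{theorem}

No assumption is made on the energy, the stationarity, the stability or the symmetry of $u$. To describe the singularities we use the divergence-free stress tensor and its flux, which does not depend on $r$:
\begin{equation}\label{force}
\Theta=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2-e^u\Big)I,\qquad F=\int_{\partial B_r}\Theta\nu\,dS\in\R^3 .
\end{equation}

\begin{theorem}\label{T2}
Let $N=3$ and let $u$ be a solution of \eqref{E} bounded from below near $0$. Then:

\noindent 1- Either $u$ extends to a smooth solution in $B_{r_0}$.

\noindent 2- Or
\begin{equation}\label{cone}
\lim_{r\to0}\big(u(r,\sigma)+2\ln r\big)=\omega_b(\sigma):=\ln\frac{2(1-|b|^2)}{(1-b\cdot\sigma)^2}\quad\text{in }C^2(S^2),
\end{equation}
where $b$ is the unique point of the open unit ball of $\R^3$ such that
\begin{equation}\label{Fb}
F=-16\pi\,b\sum_{j\geq0}\frac{|b|^{2j}}{2j+3}.
\end{equation}
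\end{theorem}

Thus the profile at the singularity can be read on any sphere surrounding it. The functions $\omega_b-2\ln r$ play the part of the Landau solutions of the Navier-Stokes equations, which are also labelled by a force (see \cite{Sv}).

Our main result shows that {\it an arbitrarily small negative mass destroys the estimate}, and this holds in every dimension. We write $x=(x',x_N)$, and we call a sphere $\{|x'|=R,\ x_N=0\}$ a {\it ring} of radius $R$.

\begin{theorem}\label{T3}
Let $N\geq3$ and $\gamma<0$. There exist $r_0>0$, a solution $u$ of \eqref{E} satisfying $e^u\in L^1(B_{r_0})$ and \eqref{dirac}, and radii $R_k\to0$, such that
\begin{align}
u(x)&=|\gamma||x|^{2-N}-2\ln|x|+O(1)&&\text{on the rings of radii }R_k,\label{up}\\
u(x)&=-|\gamma||x|^{2-N}-2\ln|x|+O(1)&&\text{in each cone }\{|x_N|\geq\theta|x|\},\ \theta>0,\label{down}
\end{align}
as $x\to 0$. Furthermore
\begin{equation}\label{ratio}
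\lim_{k\to\infty}\frac{R_{k+1}}{R_k}=e^{-T},\qquad T=\frac{4\pi|S^{N-2}|}{c_N}.
\end{equation}
In particular $|x|^\alpha e^{u}$ is unbounded near $0$ for every $\alpha\in\R$.
\end{theorem}

Hence no estimate $u\leq o(|x|^{2-N})$ holds for \eqref{E}, even when $e^u$ is integrable. For $N=3$ the rings are circles and $T=2\pi$. In this dimension Theorems \ref{T1} and \ref{T3} show that \eqref{AP} holds for all the solutions with a given finite mass $\gamma$ if and only if $\gamma=0$.

The proof of Theorem \ref{T1} starts from a monotonicity formula, which shows that a solution violating \eqref{AP} is almost homogeneous. The main danger is then a concentration of $e^u$ along a half-line, as for $\omega_b$ when $|b|\to1$. This is excluded by the conservation of $F$ and an improved Moser inequality.

Theorem \ref{T3} comes from an exact cancellation. A thin ring of gas of radius $R$ is contracted by its own tension and repelled by the negative mass. Both forces are of order $|\gamma|R^{1-N}$, and their leading terms cancel {\it for every} $R$. The remaining terms give an infinite system of equations for the radii, which obeys a maximum principle.

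We do not treat here the gradient term of \cite{BGV}, nor the solutions bounded from below when $N\geq4$. The next section recalls the earlier results.

\section{The known cases}

\noindent 1- If $N=2$ and $e^u$ is integrable, then $u=\alpha\ln|x|+O(1)$ for some $\alpha>-2$, hence \eqref{AP} holds (see \cite{CW}). By Theorem \ref{T3} this is specific to the plane.\smallskip

\noindent 2- If $N=3$ and \eqref{AP} holds, then $u$ is regular, or $|x|u(x)\to\gamma<0$, or \eqref{cone} holds for some $b$ (see \cite{BVV}).\smallskip

\noindent 3- For $N=3$, Da Lio and Hyder \cite[Theorem 1.4]{DH} obtain \eqref{cone} under different hypotheses: $u$ is a stationary $H^1$ solution, which for an isolated singularity means $F=0$, and $\int_{B_\rho(a)}|\nabla u|^2\leq C\rho$ for all $a$ and $\rho$. Small energy regularity for stationary solutions is now known in every dimension \cite{FWWW}. We use neither result.\smallskip

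\noindent 4- Nonradial singular solutions were constructed by R\'eba\"i \cite{Re} for $N=3$ and by Miyamoto \cite{Mi} for $4\leq N\leq10$. They satisfy \eqref{AP}. For differential inequalities with a power nonlinearity, the failure of a priori bounds is studied by Taliaferro \cite{Ta}.\smallskip

\noindent 5- Families of solutions which depend on a small parameter and concentrate at finitely many points of the plane, or on finitely many orbits of codimension two, are constructed in \cite{BP}, \cite{WYZ}, \cite{AgP}. Our treatment of a single ring is a reduction of the same kind.

\section{A priori estimates}

By scaling we assume that $r_0>1$ in this section and the next.

\subsection{The mass at the origin}

The following lemma is standard. It contains the assertions made about $\gamma$ in the introduction.

\begin{lemma}\label{L:mass}
Let $N\geq3$ and let $u$ solve \eqref{E}. The limit \eqref{mass} exists in $[-\infty,0]$. It is finite if and only if $e^u\in L^1(B_1)$, and then
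$$u=\gamma|x|^{2-N}+\Gamma*(e^u\one_{B_1})+h,\qquad h\text{ harmonic in }B_1 .$$
\end{lemma}

\begin{proof}
Since $(r^{N-1}\bar u_r)_r=-r^{N-1}\ov{e^u}$, the function $r^{N-1}\bar u_r$ has a limit in $(-\infty,\infty]$ at $0$, which is finite exactly when $e^u\in L^1(B_1)$. This limit is $(2-N)\gamma$. If $\gamma>0$, the inequality $\ov{e^u}\geq e^{\bar u}$ contradicts the integrability of $e^u$.

If $\gamma$ is finite, $\tilde h=u-\Gamma*(e^u\one_{B_1})$ is harmonic in $B_1\setminus\{0\}$ and $e^{\tilde h}\leq e^u$. The mean value property on $B_{|x|/2}(x)$ and Jensen's inequality give $\tilde h\leq C-N\ln|x|$ near $0$. By B\^ocher's theorem applied to $|x|^{2-N}-\tilde h$, the singular part of $\tilde h$ is a multiple of $|x|^{2-N}$. Averaging identifies the coefficient as $\gamma$.
\end{proof}

\subsection{Energy estimates}

Until the end of Section 4 we assume $N=3$ and $\gamma=0$. We put $d\mu=e^u\one_{B_1}dx$ and $w=\Gamma*\mu$, so that $u=w+h$. The first lemma uses a symmetrisation familiar from vortex dynamics \cite{De}.

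\begin{lemma}\label{L:H1}
We have $\nabla u\in L^2(B_1)$ and ${\rm div}\,\Theta=F\delta_0$ in $\mathcal D'(B_1)$.
\end{lemma}

\begin{proof}
If $Y$ is a Lipschitz field with compact support in $B_1\setminus\{0\}$, then $\int{\rm div}\,Y\,d\mu=-\int Y\cdot\nabla u\,d\mu$, and therefore
$$\int({\rm div}\,Y+Y\cdot\nabla h)\,d\mu=\frac1{8\pi}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^3}\,d\mu(x)\,d\mu(y).$$
Take $Y=\zeta(x)(1-\delta/|x|)_+\,x$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. These fields are Lipschitz uniformly in $\delta$, so the left-hand side is bounded. On $B_{1/2}\times B_{1/2}$ the last integrand is nonnegative, because $Y$ is the gradient of the convex function $\frac12(|x|-\delta)_+^2$ in $B_{1/2}$. Elsewhere it is dominated by $C|x-y|^{-1}$, which is integrable there because $w$ is bounded outside $B_{1/2}$. Letting $\delta\to0$, Fatou's lemma gives $\int w\,d\mu<\infty$, that is $\nabla w\in L^2$.

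Thus $\Theta\in L^1(B_1)$. Let $Y$ be a test field and $\eta_\delta$ a radial cut-off function at scale $\delta$, equal to $1$ near $0$. We split $Y=\eta_\delta Y(0)+\eta_\delta(Y-Y(0))+(1-\eta_\delta)Y$. The three terms contribute $-F\cdot Y(0)$, $o(1)$ and $0$ to $\int\Theta:\nabla Y$.
\end{proof}

For $|a|<\frac12$ and $0<\rho\leq\frac12$ let $\bar u_a(\rho)$ be the average of $u$ on $\partial B_\rho(a)$, and set
$$\CE(a,\rho)=\frac1{4\pi\rho}\int_{B_\rho(a)}\Big(\frac12|\nabla u|^2-e^u\Big)dx+2\bar u_a(\rho)+4\ln\rho .$$
This function is continuous in $(a,\rho)$. A monotonicity formula for stationary solutions is used in \cite[Section 4.1]{DH}; here we have to allow for the force. For $\rho\neq|a|$, the divergence theorem applied to $\Theta(x-a)$ gives
$$\rho\int_{\partial B_\rho(a)}\Big(u_\nu^2-\frac12|\nabla u|^2+e^u\Big)=\int_{B_\rho(a)}\Big(3e^u-\frac12|\nabla u|^2\Big)-(F\cdot a)\one_{\rho>|a|}.$$
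Since $\rho\,\bar u_a'(\rho)=-\mu(B_\rho(a))/4\pi\rho$, we deduce
\begin{equation}\label{mono}
\rho\,\partial_\rho\CE(a,\rho)=\frac1{4\pi\rho^2}\int_{\partial B_\rho(a)}(\rho u_\nu+2)^2dS+\frac{F\cdot a}{4\pi\rho}\one_{\rho>|a|}.
\end{equation}
Hence $\CE(0,\cdot)$ is nondecreasing, and $\CE(a,\rho_2)\geq\CE(a,\rho_1)-|F|/4\pi$ whenever $\rho_1<\rho_2$.

\begin{lemma}\label{L:pts}
If \eqref{AP} fails, there exist $C_0$, points $x_k\to0$ and numbers $\ep_k=o(|x_k|)$ such that $\CE(x_k,\rho)\geq-C_0$ for $\ep_k\leq\rho\leq\frac12$. Consequently $\CE(0,\cdot)\geq-C_0$.
\end{lemma}

\begin{proof}
We use the usual selection of points (see e.g. \cite{PQS}). Let $y_k\to0$ with $|y_k|^2e^{u(y_k)}\to\infty$. Let $x_k$ maximise $(\frac12|y_k|-|x-y_k|)^2e^{u(x)}$ on $\ov B_{|y_k|/2}(y_k)$, and set $2d_k=\frac12|y_k|-|x_k-y_k|$ and $\ep_k=e^{-u(x_k)/2}$. Then $\ep_k=o(d_k)$, $d_k\leq|x_k|/2$, and $e^u\leq4\ep_k^{-2}$ in $B_{d_k}(x_k)$.

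For $\rho\leq\ep_k$ it follows that $\mu(B_\rho(x_k))/4\pi\rho\leq\frac43\rho^2\ep_k^{-2}$. Hence $\bar u_{x_k}(\ep_k)\geq u(x_k)-\frac23$ and $\CE(x_k,\ep_k)\geq-\frac83$. We conclude by \eqref{mono}, and by letting $k\to\infty$ with $\rho$ fixed.
\end{proof}

\subsection{Estimate of the spherical average}

We recall the Moser-Onofri inequality \cite{On}:
\begin{equation}\label{onofri}
\ln\ov{e^\phi}\leq\frac14\ov{|\nabla'\phi|^2}+\bar\phi\qquad\text{for all }\phi\in H^1(S^2).
\end{equation}
We need an improvement in the spirit of Aubin \cite{Au} and Chen and Li \cite{CL}, in which the balanced measure is $|\nabla'\phi|^2dS$.

\begin{lemma}\label{L:MT}
There exists $C$ such that, if $\phi\in H^1(S^2)$, $D=\ov{|\nabla'\phi|^2}$ and $\big|\ov{\sigma|\nabla'\phi|^2}\big|\leq D/20$, then $\ln\ov{e^\phi}\leq D/6+\bar\phi+C$.
\end{lemma}

\begin{proof}
We may assume $\bar\phi=0$ and $D>0$. If a cap $\{\sigma\cdot\sigma_0>\frac{19}{20}\}$ carries a fraction $\vartheta$ of $D$, then $\frac{19}{20}\vartheta-(1-\vartheta)\leq\frac1{20}$, so $\vartheta\leq\frac7{13}$. Let $0\leq\zeta\leq 1$ be a cut-off function supported in this cap and equal to $1$ on $\{\sigma\cdot\sigma_0>\frac{39}{40}\}$, and let $\psi=\zeta(\phi-D/50)_+$. By the Sobolev inequality, $\ov{(\phi-D/50)_+^2}\leq(50/D)^2\,\ov{\phi^4}\leq C$. Hence $\bar\psi\leq C$ and $\ov{|\nabla'\psi|^2}\leq\frac{51}{50}\cdot\frac7{13}D+C$. On the smaller cap $\phi\leq\psi+D/50$. We apply \eqref{onofri} to $\psi$, note that $\frac1{50}+\frac14\cdot\frac{51}{50}\cdot\frac7{13}<\frac16$, and cover $S^2$ by finitely many small caps.
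\end{proof}

We set $t=\ln r$ and $v(t,\sigma)=u(r,\sigma)+2t$. Then
\begin{equation}\label{cyl}
v_{tt}+v_t+\Delta'v+e^v-2=0,
\end{equation}
and for every $t\leq0$
\begin{equation}\label{Fcyl}
F=\int_{S^2}\Big[\Big(\frac12(v_t-2)^2-\frac12|\nabla'v|^2+e^v\Big)\sigma+(v_t-2)\nabla'v\Big]dS.
\end{equation}
We introduce the functions of $t$
$$K=\ov{v_t^2},\qquad D=\ov{|\nabla'v|^2},\qquad M=\ov{e^v}.$$
By \eqref{Fcyl},
\begin{equation}\label{bal}
\big|\ov{\sigma|\nabla'v|^2}\big|\leq C\big(1+K+M+\sqrt{(1+K)D}\big).
\end{equation}

\begin{proposition}\label{P:avg}
Assume that $\CE(0,\cdot)$ is bounded from below. Then $\int_{-\infty}^0K\,dt<\infty$, $\bar v$ is bounded on $(-\infty,0]$, and
\begin{align}
D&=-4\bar v+K+2M+O(1),\label{en}\\
\int_\alpha^\beta M\,dt&=2(\beta-\alpha)+o(1)\quad\text{as }\beta\to-\infty,\ \text{uniformly for }0\leq\beta-\alpha\leq3.\label{M}
\end{align}
\end{proposition}

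\begin{proof}
{\it Step 1: the easy assertions.} The integrability of $K$ follows from \eqref{mono} with $a=0$. By \eqref{cyl} the derivative of $\frac12D-\frac12K-M+2\bar v$ is $K$, which gives \eqref{en}.

The function $\Phi=2-\bar v_t=\mu(B_r)/4\pi r$ satisfies $\int_{-\infty}^0(\Phi-2)^2dt<\infty$, and $e^t\Phi$ is nondecreasing. Hence $\Phi\to2$, that is $\bar v_t\to0$, as $t\to-\infty$. Integrating $M=2-\bar v_t-\bar v_{tt}$ we get \eqref{M}. Since $e^{\bar v}\leq M$, the function $\bar v$ is bounded from above.

Suppose now that $\Lambda:=-\bar v(t_n)\to\infty$ for a sequence $t_n\to-\infty$. On $J=[t_n,t_n+3]$ we have $\bar v=-\Lambda+o(1)$. We shall contradict \eqref{M}.\smallskip

\noindent{\it Step 2: the good spheres carry almost no mass.} The set $\CG=\{t\in J:K+M\leq\sqrt\Lambda\}$ is closed and $|J\setminus\CG|\leq C\Lambda^{-1/2}$. On $\CG$, \eqref{en} gives $D=4\Lambda+O(\sqrt\Lambda)$, and the right-hand side of \eqref{bal} is $O(\Lambda^{3/4})$. Lemma \ref{L:MT} therefore applies for $n$ large, and gives
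\begin{equation}\label{good}
\ln M\leq\frac23\Lambda-\Lambda+O(\sqrt\Lambda)\leq-\frac\Lambda4\quad\text{on }\CG.
\end{equation}

\noindent{\it Step 3: neither do the other spheres.} Let $\alpha=\min\CG$ and $\beta=\max\CG$, so that $\beta-\alpha\geq2$. Let $I$ be a component of $[\alpha,\beta]\setminus\CG$. Let $\hat v$ be affine in $t$ on $I$ and equal to $v$ at the two ends of $I$, and put $\psi=v-\hat v$. The ends belong to $\CG$, so by convexity $\ov{e^{\hat v}}\leq e^{-\Lambda/4}$ and $\ov{|\nabla'\hat v|^2}\leq5\Lambda$ on $I$. Jensen's inequality for the probability measure proportional to $e^vdS$ yields
$$\ov{e^v\psi}\geq M\ln\big(M/\ov{e^{\hat v}}\big)\geq\frac\Lambda4M-1 .$$
On the other hand, multiplying \eqref{cyl} by $\psi$,
$$\int_I\ov{e^v\psi}\,dt=\int_I\ov{2\psi+v_t\psi_t-v_t\psi+\nabla'v\cdot\nabla'\psi}\,dt\leq C\int_I(\Lambda+K+M)\,dt .$$
Here we have used \eqref{en} and the inequalities $\int_I\ov{\psi^2}\leq9\int_I\ov{\psi_t^2}\leq9\int_IK$. For $n$ large we obtain $\int_IM\leq C|I|+C\Lambda^{-1}\int_IK$. Summing over $I$ and adding \eqref{good}, we find $\int_\alpha^\beta M\leq C\Lambda^{-1/2}$. This contradicts \eqref{M}.
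\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Suppose that \eqref{AP} fails, and let $x_k$ be given by Lemma \ref{L:pts}. Then Proposition \ref{P:avg} applies. Put $r_k=|x_k|=e^{t_k}$ and fix $0<\rho<\frac12$. Below, $C$ does not depend on $\rho$, and $o(1)$ refers to $k\to\infty$.

The ball $B^k=B_{\rho r_k}(x_k)$ lies in the shell $\{|t-t_k|\leq2\rho\}$. By \eqref{en} we have $r^2\ov{|\nabla u|^2}\leq C(1+K+M)$, so \eqref{M} gives
\begin{equation}\label{dir}
\frac1{\rho r_k}\int_{B^k}|\nabla u|^2dx\leq C+o(1).
\end{equation}
Choose $t_k'\in[t_k-1,t_k]$ such that $(K+M)(t_k')\leq3$, and set $\phi_k=v(t_k',\cdot)$. By \eqref{en} and \eqref{onofri}, $\ov{e^{2\phi_k}}\leq C$. The mean of $e^{2\phi_k(x/|x|)}$ on $B^k$ is thus at most $C\rho^{-2}$, and by Jensen's inequality the mean of $\phi_k(x/|x|)$ is at most $C-\ln\rho$.

Since $K$ is integrable, $\|v(t,\cdot)-\phi_k\|_{L^2(S^2)}\to0$ uniformly for $|t-t_k|\leq1$. As $u$ is superharmonic, its mean on $\partial B^k$ does not exceed its mean on $B^k$. Hence
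$$\bar u_{x_k}(\rho r_k)\leq C-\ln\rho-2\ln r_k+o(1).$$
Together with \eqref{dir} and Lemma \ref{L:pts} this gives
$$-C_0\leq\CE(x_k,\rho r_k)\leq C+2\ln\rho+o(1),$$
which is impossible if $\rho$ is small.\qed

\section{Local behaviour of solutions}

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, $|\nabla w(x)|\leq C\int|x-y|^{-2}|y|^{-2}dy=C|x|^{-1}$. Therefore $v-\bar v$ is bounded and $\CE(0,r)=2\bar v(\ln r)+O(1)$. Since $\CE(0,\cdot)$ is monotone, there are two cases.\smallskip

\noindent 1- {\it The function $v$ tends uniformly to $-\infty$.} Then $|x|^2e^u\to0$, so $r\bar u_r\to0$ and $u=o(\ln|x|)$. Hence $e^u\in L^p(B_1)$ for every finite $p$, and $u=w+h$ is bounded near $0$, thus smooth.\smallskip

\noindent 2- {\it The function $v$ is bounded and $K$ is integrable.} By elliptic estimates the translates $v(t_n+\cdot,\cdot)$, $t_n\to-\infty$, are relatively compact in $C^2_{loc}$. Every limit $\omega$ is independent of $t$ and solves $\Delta'\omega+e^\omega=2$. The conformal metric $\frac12e^\omega g_{S^2}$ has curvature $1$, so it is the pull-back of $g_{S^2}$ by a M\"obius map. This means that $\omega=\omega_b$ for some $|b|<1$.

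Testing the equation of $\omega$ with $\sigma$ gives $\int\nabla'\omega\,dS=\int\sigma e^\omega dS$. Passing to the limit in \eqref{Fcyl}, we get
$$F=-\int_{S^2}\Big(\frac12|\nabla'\omega_b|^2+e^{\omega_b}\Big)\sigma\,dS=-2\int_{S^2}\frac{1+b\cdot\sigma}{1-b\cdot\sigma}\,\sigma\,dS .$$
Expanding in powers of $b\cdot\sigma$ yields \eqref{Fb}. The right-hand side of \eqref{Fb} is a bijection from the unit ball onto $\R^3$. Hence the limit is unique and \eqref{cone} holds.\qed

\section{Existence of solutions}

In this section $N\geq3$ and $d=N-2$. All functions on $\R^N$ depend only on $y=(\rho,z)=(|x'|,x_N)$ and are even in $z$. We write $dx$ for the measure of $\R^N$ and $dy$ for that of the plane. The ring of radius $1$ is the point $y_0=(1,0)$. We fix a closed disc $\CO$ with centre $y_0$ and radius at most $\frac14$, on which $|\ln|y||\leq T/4$ and $|y|^d\leq\frac54$.

\subsection{The potential of a ring}

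Integrating over the rings we have $\Gamma*f(y)=\int G(y,y')f(y')\,dy'$, where
$$G(y,y')=\Big(\frac{\rho'}{\rho}\Big)^{\frac d2}Q\Big(\frac{|y-y'|}{\sqrt{\rho\rho'}}\Big),\qquad
Q(s)=\frac1{2\pi}\int_0^2\frac{r^{d-1}(1-r^2/4)^{\frac d2-1}}{(s^2+r^2)^{d/2}}\,dr .$$
As $s\to0$, $Q(s)=\frac1{2\pi}\ln\frac1s+c_0+O(s)$ for a constant $c_0$. Hence, if $y$ and $y'$ are within a distance $a\leq\frac14$ of $y_0$,
\begin{equation}\label{G}
G(y,y')=\frac1{2\pi}\ln\frac1{|y-y'|}+c_0+H(y,y'),\qquad|H|\leq C\min\Big\{1,\,a\ln\frac1{|y-y'|}\Big\}.
\end{equation}

Let $P=8\pi G(\cdot,y_0)$ be the potential of the unit ring with density $8\pi$. Then $P(0)=2T$. For $0\leq s<1$, the value $P(sy_0)$ is $2T$ times the mean of $|se_1-\omega|^{-d}$ over $\omega\in S^d$, that is
$$P(sy_0)=2T\,{}_2F_1\Big(\frac d2,\frac12;\frac{d+1}2;s^2\Big)=\sum_{n\geq0}\alpha_ns^{2n},\qquad\alpha_n>0 .$$
For $s>1$ we have $P(sy_0)=s^{-d}P(y_0/s)$. The interaction of two rings is governed by $p(s)=(1+\frac sd\,\partial_s)P(sy_0)$, which is given by
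$$p(s)=\sum_{n\geq0}\Big(1+\frac{2n}d\Big)\alpha_ns^{2n}\quad(s<1),\qquad p(s)=-\sum_{n\geq1}\frac{2n}d\,\alpha_ns^{-d-2n}\quad(s>1).$$
Consequently
\begin{equation}\label{p}
p\text{ is increasing on }(0,1)\text{ and on }(1,\infty).
\end{equation}

\subsection{Construction of one ring}

For $\xi\in\R^2$ let
$$U(\xi)=\ln\frac8{(1+|\xi|^2)^2},\qquad Z=\partial_{\xi_1}U,\qquad\CN g(\xi)=\frac1{2\pi}\int\ln\frac1{|\xi-\xi'|}\,g(\xi')\,d\xi'.$$
Then $\int e^U=8\pi$ and $\CN e^U=U-\ln8$. Let $X$ be the space of continuous functions on $\R^2$, even in $\xi_2$, for which $\|\phi\|=\sup|\phi(\xi)|/\ln(2+|\xi|)$ is finite. We set $X_0=\{\phi\in X:\int e^UZ\phi=0\}$ and $\CK\phi=\CN(e^U\phi)$. The next lemma is a form of the well-known nondegeneracy of $U$ (see \cite{BP}).

\begin{lemma}\label{L:lin}
The map $(\phi,\lambda)\mapsto\phi-\CK\phi-\lambda Z$ is an isomorphism from $X_0\times\R$ onto $X$.
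\end{lemma}

\begin{proof}
If $|g|\leq(1+|\xi|)^{-3}$, the function $\CN g+\frac1{2\pi}(\int g)\ln(2+|\xi|)$ is bounded and Lipschitz, with absolute constants. In particular $\|\CN g\|\leq C$, and $\CK$ is compact on $X$.

If $\phi=\CK\phi$, then $\Delta\phi+e^U\phi=0$. The $n$-th Fourier coefficient of $\phi$ in the angle is therefore a multiple of $|\xi|^n(n+Z_0)$, where $Z_0=\frac{1-|\xi|^2}{1+|\xi|^2}$. Since $\phi\in X$, it is a combination of $Z_0$ and $Z$. Differentiating $\CN e^U=U-\ln8$ along dilations and translations, we find $\CK Z_0=Z_0+1$ and $\CK Z=Z$. Thus the kernel of $I-\CK$ is $\R Z$. By the symmetry of $\CN$ its range lies in $X_0$, and it equals $X_0$ by the Fredholm alternative.
\end{proof}

We fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\ep>0$ we put
$$\ell=\ln\frac1\ep,\qquad a=\ep^{1/4},\qquad\xi=\frac{y-y_0}\ep,\qquad\chi_\ep(y)=\chi\Big(\frac{|y-y_0|}a\Big).$$
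We now place a ring of thickness $\ep$ in a given potential $h$, up to two Lagrange multipliers.

\begin{proposition}\label{P:ring}
There are constants $c_1,c_2$, depending only on $N$, with the following property. If $\ep$ is small and $\|h\|_{C^{1,1/2}(\CO)}\leq\ell^2$, there exist real numbers $\lambda,\kappa$ and a $C^1$ function $V$ on the disc $\{|y-y_0|\leq a\}$ such that, with $f=\chi_\ep e^V$,
\begin{equation}\label{loc}
V=h+\Gamma*f+\kappa+\lambda Z(\xi)\quad\text{in this disc}.
\end{equation}
As $\ep\to0$, uniformly in $h$,
\begin{gather}
V=2\ell+U(\xi)+O(\ep^{1/5}),\qquad\int f\,dy=8\pi+O(\ep^{1/5}),\label{V}\\
\kappa=-2\ell-h(y_0)+c_1+o(1),\label{kappa}\\
\Big(\frac43+o(1)\Big)\frac\lambda\ep=h_\rho(y_0)-2d\ell+c_2+o(1).\label{lambda}
\end{gather}
The triple $(f,\lambda,\kappa)\in L^\infty\times\R^2$ depends continuously on $(\ep,h)$, for the uniform norm on $h$.
\end{proposition}

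\begin{proof}
{\it Step 1: existence.} We look for $V=2\ell+U+\phi$ with $\phi\in X_0$. Then $f\,dy=\chi_\ep e^{U+\phi}d\xi$. We define
$$\kappa=2\ell+\ln8-h(y_0)-\Big(\frac\ell{2\pi}+c_0\Big)\int f\,dy .$$
By \eqref{G}, equation \eqref{loc} holds provided $\phi-\CK\phi-\lambda Z=\CS(\phi)$, where
$$\CS(\phi)=\CN\big(e^U(\chi_\ep e^\phi-1-\phi)\big)+\chi\Big(\frac{|y-y_0|}{2a}\Big)\Big(h(y)-h(y_0)+\int H(y,y')f(y')\,dy'\Big).$$

Let $\|\phi\|\leq a\ell^3$. On the support of $\chi_\ep$ we have $|\phi|\leq Ca\ell^4$, while $\chi_\ep<1$ implies $|\xi|\geq\frac12\ep^{-3/4}$. Hence
$$|\chi_\ep e^\phi-1-\phi|\leq Ca^2\ell^6(1+|\xi|),\qquad|\chi_\ep e^\phi-1|\ln(2+|\xi|)\leq Ca\ell^3(1+|\xi|).$$
For $|y-y_0|\leq2a$ we have $|h(y)-h(y_0)|\leq2a\ell^2$. By \eqref{G}, the term containing $H$ and its derivative with respect to $\phi$ are $O(a\ell)$. Therefore $\|\CS(\phi)\|\leq Ca\ell^2$, and $\CS$ has Lipschitz constant at most $Ca\ell^3$ on this ball.

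Lemma \ref{L:lin} and the contraction principle give a solution with $\|\phi\|+|\lambda|\leq Ca\ell^2$. It depends continuously on $(\ep,h)$, because $\CS$ does. We have $\int f\,dy=8\pi+O(a\ell^2)$, and \eqref{V} and \eqref{kappa} follow with $c_1=\ln8-8\pi c_0$. By \eqref{loc}, $V$ is of class $C^1$.\smallskip

\noindent{\it Step 2: the balance of forces.} Denote by $\langle\cdot\rangle$ the mean with respect to $f\,dx$. Since $e^V=O(\ep)$ on the support of $\nabla\chi_\ep$, an integration by parts gives $\langle x\cdot\nabla V\rangle=-N+o(1)$. By the symmetry and the homogeneity of $\Gamma$, we have $\langle x\cdot\nabla(\Gamma*f)\rangle=-\frac d2\langle\Gamma*f\rangle$. Thus \eqref{loc} implies
$$-N+o(1)=\langle x\cdot\nabla h\rangle-\frac d2\langle\Gamma*f\rangle+\lambda\langle x\cdot\nabla(Z(\xi))\rangle .$$
The first term on the right is $h_\rho(y_0)+O(\ell^2a^{1/2})$. By \eqref{loc}, \eqref{V} and \eqref{kappa},
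$$\langle\Gamma*f\rangle=\langle V-h-\kappa-\lambda Z\rangle=4\ell-c_1+\frac1{8\pi}\int Ue^Ud\xi+o(1).$$
Finally
$$\ep\,\langle x\cdot\nabla(Z(\xi))\rangle\to\frac1{8\pi}\int e^U\partial_{\xi_1}Z\,d\xi=-\frac1{8\pi}\int e^UZ^2d\xi=-\frac43 .$$
This proves \eqref{lambda}.
\end{proof}

We record two estimates of the potential $w=\Gamma*f\geq0$. The function $f$ is supported within a distance $a$ of $y_0$, so \eqref{V} gives
\begin{equation}\label{far}
|x|^i|D^i(w-P)(x)|\leq C\ep^{1/5}\quad\text{if }|\ln|x||\geq T/4,\quad i=0,1,2 .
\end{equation}
Moreover
\begin{equation}\label{near}
w\leq C\ \text{ outside }\CO,\qquad w(y)\leq\ell+C\ \text{ if }y\in\CO\text{ and }|y-y_0|\geq a/2 .
\end{equation}
Indeed, in the second case the part of $f$ in $\{|y'-y_0|\leq a/4\}$ contributes at most $4\ln\frac1a+C=\ell+C$ by \eqref{G}, and $f=O(\ep)$ elsewhere.

\subsection{Proof of Theorem \ref{T3}}

By scaling it is enough to treat $\gamma=-\Lambda$ for one large number $\Lambda$. We work in $\Omega=B_{r_0}$ with $r_0=e^{-T/2}$. The constants below do not depend on $\Lambda$ or $k$.\smallskip

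\noindent{\it Step 1: the unknowns.} Let $\delta=T/10$. We look for radii
$$R_j=e^{-jT-\tau_j},\qquad|\tau_j|\leq\delta\ \text{ for }j\geq1,\qquad\tau_j=0\ \text{ for }j\leq0 .$$
The rings with $j\leq0$ lie outside $\Omega$ and only provide a harmonic function. For $k\geq1$ let $\mathcal A_k=\{y:|\ln|y|-\tau_k|\leq T/2\}$. Then $\CO\subset\mathcal A_k$, and the shells $R_k\mathcal A_k$ cover $\Omega\setminus\{0\}$. If $y\in\mathcal A_k$ and $j\neq k$, then $|\ln(R_k|y|/R_j)|\geq T/4$. We define the constant $c$ by
\begin{equation}\label{c}
c-2T+\sum_{n\neq0}\big(p(e^{nT})-2T\one_{n<0}\big)=c_1-\frac{c_2}d,
\end{equation}
and we set
$$W_k(y)=c-2T-2\tau_k+\sum_{j\in\mathbb Z,\ j\neq k}\Big(P\Big(\frac{R_ky}{R_j}\Big)-2T\one_{j<k}\Big).$$
This series and its derivatives converge geometrically on $\mathcal A_k$. We can thus fix $A$ such that $\sup_{\mathcal A_k}|W_k|$ and $\|W_k\|_{C^{1,1/2}(\CO)}$ are at most $A-1$, for all $k$ and all admissible $(\tau_j)$.

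Let $\mathcal C$ be the set of the families $\big((\tau_k,b_k,g_k)_{k\geq1},\varrho\big)$ such that
$$|\tau_k|\leq\delta,\quad|b_k|\leq A+|c_1|+1,\quad\|g_k\|_{C^{1,1/2}(\CO)}\leq A,\quad0\leq\varrho\leq e^{-\frac\Lambda4|x|^{-d}}\one_\Omega .$$
We use the $C^1$ topology for the functions $g_k$, the weak $L^2$ topology for the function $\varrho$, and the product topology on $\mathcal C$. Then $\mathcal C$ is convex, compact and metrisable.\smallskip

\noindent{\it Step 2: a map from $\mathcal C$ to itself.} Given an element of $\mathcal C$, put
$$\Lambda_k=\Lambda R_k^{-d},\qquad2\ell_k=\Lambda_k+b_k,\qquad\ep_k=e^{-\ell_k},\qquad h_k=-\Lambda_k|y|^{-d}+g_k .$$
For $\Lambda$ large, Proposition \ref{P:ring} applies to each pair $(\ep_k,h_k)$. It provides $V_k$, $f_k$, $\lambda_k$, $\kappa_k$ and $w_k=\Gamma*f_k$. In $\Omega\setminus\{0\}$ we define
\begin{equation}\label{u}
u(x)=-\Lambda|x|^{-d}+c+\sum_{j\leq0}\Big(P\Big(\frac x{R_j}\Big)-2T\Big)+\sum_{j\geq1}w_j\Big(\frac x{R_j}\Big)+\Gamma*\varrho\,(x).
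\end{equation}
Since $2\ln R_k=-2kT-2\tau_k$, we have on $\mathcal A_k$
\begin{equation}\label{uk}
u(R_ky)+2\ln R_k=-\Lambda_k|y|^{-d}+w_k(y)+W_k(y)+E_k(y),
\end{equation}
where
$$E_k(y)=\sum_{j\geq1,\ j\neq k}(w_j-P)\Big(\frac{R_ky}{R_j}\Big)+\Gamma*\varrho\,(R_ky).$$
As $\Lambda\to\infty$, both $\sum_j\ep_j^{1/5}$ and $\|\varrho\|_\infty$ tend to $0$. By \eqref{far}, $E_k\to0$ in $L^\infty(\mathcal A_k)$ and in $C^{1,1/2}(\CO)$, uniformly in $k$ and on $\mathcal C$.

We define a new family as follows: $\tau_k^*$ is the projection of $\tau_k+\lambda_k$ onto $[-\delta,\delta]$, and
$$b_k^*=b_k+\kappa_k,\qquad g_k^*=W_k+E_k,\qquad\varrho^*=\Big(1-\sum_{k\geq1}\chi_{\ep_k}\Big(\frac x{R_k}\Big)\Big)e^u\one_\Omega .$$
The cut-off functions in the last sum have disjoint supports. Let us check that this family belongs to $\mathcal C$ when $\Lambda$ is large. The bound on $g_k^*$ is clear, and $b_k^*=c_1-g_k(y_0)+o(1)$ by \eqref{kappa}. If $x=R_ky$ with $y\in\mathcal A_k$ and $\chi_{\ep_k}(y)<1$, then \eqref{near} and the choice of $\CO$ give $w_k(y)\leq\frac58\Lambda|x|^{-d}+C$. By \eqref{uk},
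$$u(x)\leq-\frac38\Lambda|x|^{-d}-2\ln|x|+C\leq-\frac\Lambda4|x|^{-d},$$
which is the bound required for $\varrho^*$.

The map is continuous. Indeed each term in \eqref{u} depends continuously on the data in $C^1_{loc}(\Omega\setminus\{0\})$, the series converge uniformly with respect to the data, and dominated convergence applies to $\varrho^*$. By the Schauder-Tychonoff theorem there is a fixed point, which we consider from now on.\smallskip

\noindent{\it Step 3: the multipliers vanish.} Clearly $\kappa_k=0$, so $2\ell_k=\Lambda_k-g_k(y_0)+c_1+o(1)$ by \eqref{kappa}. On the other hand $\partial_\rho h_k(y_0)=d\Lambda_k+\partial_\rho g_k(y_0)$. {\it The large terms $d\Lambda_k$ therefore cancel in \eqref{lambda}}, whose right-hand side becomes $(\partial_\rho+d)g_k(y_0)+c_2-dc_1+o(1)$. Using $g_k=W_k+E_k$ and \eqref{c}, we obtain
\begin{equation}\label{red}
\Big(\frac43+o(1)\Big)\frac{\lambda_k}{\ep_k}=d\,\Psi_k+(\partial_\rho+d)E_k(y_0)+o(1),
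\end{equation}
where $o(1)$ refers to $\ep_k\to0$ and
$$\Psi_k=-2\tau_k+\sum_{n\neq0}\Big(p\big(e^{nT+\tau_{k+n}-\tau_k}\big)-p\big(e^{nT}\big)\Big).$$

If $\tau_k=\delta$, every term of the last sum is nonpositive by \eqref{p}, so $\Psi_k\leq-2\delta$. For $\Lambda$ large, \eqref{red} then gives $\lambda_k<0$ and $\tau_k^*<\delta$, a contradiction. In the same way $\tau_k\neq-\delta$. Hence $|\tau_k|<\delta$, and $\tau_k^*=\tau_k$ means that $\lambda_k=0$.\smallskip

\noindent{\it Step 4: conclusion.} Comparing \eqref{loc} with \eqref{uk}, we see that $V_k(y)=u(R_ky)+2\ln R_k$ on the support of $\chi_{\ep_k}$. Therefore, in $\Omega\setminus\{0\}$,
$$-\Delta u=\sum_{k\geq1}R_k^{-2}f_k\Big(\frac x{R_k}\Big)+\varrho=\sum_{k\geq1}\chi_{\ep_k}\Big(\frac x{R_k}\Big)e^u+\varrho^*=e^u .$$
Since $u$ is locally bounded there, it is smooth. We have $\int_\Omega e^u\leq C\sum_{k\geq1}R_k^d+\int\varrho<\infty$, and \eqref{u} gives \eqref{dirac} with $\gamma=-\Lambda$. By \eqref{V}, $V_k(y_0)=\Lambda R_k^{-d}+O(1)$, which is \eqref{up}. Estimate \eqref{down} follows from \eqref{uk}, because the functions $w_k$, $k$ large, are uniformly bounded in each cone $\{|x_N|\geq\theta|x|\}$.

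It remains to prove \eqref{ratio}. By \eqref{far} and dominated convergence, $E_k$ converges in $C^1(\CO)$ to the constant $\sum_{j\geq1}(w_j-P)(0)+\Gamma*\varrho\,(0)$ as $k\to\infty$. Since $\lambda_k=0$, \eqref{red} shows that $\Psi_k$ has a limit $\Psi$. Along a subsequence on which $\tau_k$ tends to its upper limit, \eqref{p} gives $\Psi\leq-2\limsup\tau_k$. Similarly $\Psi\geq-2\liminf\tau_k$. Hence $\tau_k$ converges, and \eqref{ratio} follows.\qed

\end{document}
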